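\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{invariant}{Invariant}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\hat O}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\CapOp}{\mathsf{Cap}}
\newcommand{\AddH}{\mathsf{AddHinge}}
\newcommand{\FindMin}{\mathsf{FindMin}}
\newcommand{\Build}{\mathsf{Build}}
\newcommand{\Export}{\mathsf{Export}}
\newcommand{\Support}{\mathsf{Support}}
\newcommand{\Bridge}{\mathsf{Bridge}}
\newcommand{\peel}{\mathsf{peel}}
\newcommand{\para}[1]{\paragraph*{#1}}

\title{Robust Changepoint Detection in Almost-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
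We give a deterministic $n^{1+o(1)}$ time algorithm for exact changepoint
detection in $n$ observations under the biweight loss, a standard choice for
data with outliers. The previous worst-case bound was $O(n^3)$. The algorithm
works online and handles all continuous piecewise quadratic losses, with no
convexity assumption. For piecewise linear losses it extends from sequences to
trees.
\end{abstract}

\section{Introduction}

Changepoint detection, or segmentation, is a basic task in the analysis of
sequential data. It asks to cut a sequence into intervals so that the
observations in each interval are well described by a single level. It is used
to find copy-number variations in genomes, rock strata in well logs, and shifts
in climate and financial records (see the references in~\cite{FR19}). Such data
often contain outliers, and a useful method must tell an outlier from a change.

To define the problem, fix a compact interval $\Theta$ of possible levels. A
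\emph{loss} is a continuous function $\ell:\Theta\to\R$ made of finitely many
quadratic pieces. Throughout, a \emph{quadratic} is a polynomial of degree at
most two, and its \emph{curvature} is the coefficient of $\mu^2$, which may have
any sign. The value $\ell_i(\mu)$ is the price of explaining the $i$th
observation by the level $\mu$.

\begin{definition}[Segmentation]
For losses $\ell_1,\dots,\ell_n$ and $0\le s<t\le n$, let
\[
\cost(s,t)=\min_{\mu\in\Theta}\ \sum_{i=s+1}^{t}\ell_i(\mu).
\]
The cost of a segmentation $0=t_0<t_1<\dots<t_k=n$ is
$\sum_{j=1}^k\cost(t_{j-1},t_j)$. In \emph{$k$-segmentation} we minimize the
cost for a given $k$. In \emph{penalized segmentation} we are given $\beta$ and
minimize the cost plus $\beta k$ over all $k$.
\end{definition}

The usual loss for an observation $y_i$ is $(y_i-\mu)^2$. Fearnhead and
Rigaill~\cite{FR19} proved that under this loss, and under every other
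unbounded increasing function of $|y_i-\mu|$, a sufficiently extreme outlier
always receives a segment of its own. Robustness therefore calls for a bounded
loss, and hence for a non-convex one. They recommend the \emph{biweight}
loss\footnote{We follow the terminology of~\cite{FR19}. This is the truncated
quadratic, not Tukey's function of degree six.}
\[
\ell_i(\mu)=\min\{(y_i-\mu)^2,\,K^2\}.
\]
Other non-convex losses in our sense are the truncated absolute error, Hampel's
loss, and the squared distance between two angles.

Giving up convexity has been expensive. The algorithm of~\cite{FR19} for
penalized segmentation takes $O(n^2)$ time for convex losses, but its bound for
the biweight loss is $O(n^3)$. We are not aware of a better worst-case bound in
the literature. In this paper we reduce the exponent from three to one.

\para{Prior work on segmentation.}
The optimal penalized cost $D(t)$ of the first $t$ observations satisfies
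$D(0)=0$ and
\begin{equation}\label{eq:dp}
D(t)=\beta+\min_{0\le s<t}\big(D(s)+\cost(s,t)\big).
\end{equation}
This recurrence~\cite{Jackson05}, like its older analogue for
$k$-segmentation~\cite{Bellman61,AL89}, examines $\Theta(n^2)$ segments. For the
biweight loss, a single value $\cost(s,t)$ is itself a non-convex minimization,
solved by a sweep over the sorted breakpoints. The direct implementation is
thus cubic. Pruning rules~\cite{KFE12,DUST} can discard many indices $s$ on
typical data, but they carry no such guarantee in the worst case. Other recent
work obtains robustness by changing the objective~\cite{SVP}.

A second approach~\cite{Johnson13,Rigaill15,MHRF17} postpones the minimization
over $\mu$. It maintains the function
$F_t(\mu)=\min_{s<t}\big(D(s)+\sum_{i=s+1}^t\ell_i(\mu)\big)$, which obeys
\begin{equation}\label{eq:functional}
F_t=\min\{F_{t-1},\,D(t-1)\}+\ell_t,\qquad D(t)=\beta+\min_\mu F_t(\mu).
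\end{equation}
Fearnhead and Rigaill~\cite{FR19} implement~\eqref{eq:functional} for piecewise
quadratic losses by storing all pieces of $F_t$ and scanning them in every
step. For the biweight loss they bound the number of pieces by $O(t^2)$, which
gives their cubic running time.

\para{Prior work on lazy piecewise functions.}
Boneh, Golan, Mozes and Weimann~\cite{BGMW} met a similar obstacle in Dynamic
Time Warping of run-length encoded strings. Their dynamic program is a
piecewise linear function, and one truncation can alter linearly many of its
segments. Their idea is to leave such truncations pending, and to keep track of
a skeleton of \emph{active} points that is defined by convexity. The explicit
work is charged to the disappearance of active points. Their Add-min structure
supports the delay by storing each value as the minimum of logarithmically many
parts. These structures report the value at a given point. They do not report a
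global minimum, and they do not allow the addition of parabolas.

\para{Our result and techniques.}
Let $N\ge n$ be the total number of pieces of the losses, so that $N\le 3n$ for
the biweight loss. We write $\Oh(x)$ for
$x\cdot 2^{O(\sqrt{\log N\log\log N})}=x\cdot N^{o(1)}$. We use the real RAM, in
which arithmetic, comparisons, and finding the roots of a polynomial of
constant degree take constant time. For the biweight loss, square roots are the
only roots needed.

\begin{theorem}\label{t:main}
Penalized segmentation can be solved exactly and deterministically in $\Oh(N)$
time, and $k$-segmentation in $\Oh(kN)$ time. Given an upper bound on $N$, the
algorithm for penalized segmentation is online: it reports $D(t)$ before it
reads $\ell_{t+1}$.
\end{theorem}

In Section~\ref{sec:reduction} we reduce both problems to maintaining a
function $F$ on $\Theta$, initially equal to $\infty$, under three operations.
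A \emph{hinge} is a loss with at most two pieces.

\begin{definition}[Function Operations]\label{def:ops}
\
\begin{itemize}
\item $\CapOp(c)$: set $F\leftarrow\min\{F,c\}$, where $c\in\R\cup\{\infty\}$.
\item $\AddH(g)$: set $F\leftarrow F+g$, where $g$ is a hinge.
\item $\FindMin()$: return $\min_\mu F(\mu)$. If it is finite, also return a
minimizer $\mu$, and a past cap whose value, plus all later hinges evaluated at
$\mu$, equals $F(\mu)$.
\end{itemize}
\end{definition}

Sections~\ref{sec:ops} and~\ref{sec:hull} prove our main technical result.

\begin{theorem}\label{t:ds}
Given $N$, any sequence of $N$ function operations can be served online in
$\Oh(N)$ total time.
\end{theorem}

The proof has three parts. First, we show that $F$ never has more than
$N\cdot2^{O(\sqrt{\log N})}$ pieces. This alone lowers the cubic bound to
almost quadratic. Second, since one cap may still cut very many pieces, we
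follow~\cite{BGMW} and leave caps pending. We store $F$ as the minimum of
$O(\log N)$ functions that receive only additions, and we carry out the caps in
batches.

The third part finds the minimum of a non-convex function under additions of
hinges. We build a tree over the pieces. We rely on a
skeleton defined by convexity, which resembles that of~\cite{BGMW}: a child of a node is active if it is needed for
the lower convex hull of that node. One addition can activate many children in many nodes. We handle
this by ordering events by \emph{curvature} instead of by time. Adding a
quadratic to a node affects its active children only through the curvature, and
as the curvature decreases they can only disappear. A node can therefore
compute all these disappearances in advance. It has to recompute them only when
the breakpoint of a new hinge falls in its interval.

Several of our tools are classical. The piece bound uses Davenport--Schinzel
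sequences~\cite{SA95}, and the batches follow the logarithmic method of Bentley
and Saxe~\cite{BS80}. Representing a hull by bridges in a tree is due to
Overmars and van Leeuwen~\cite{OvL81}. The monotonicity in the curvature is the
one familiar from $\alpha$-hulls~\cite{EKS83}, and we locate its thresholds by
Megiddo's parametric search~\cite{Megiddo83}. Answering queries recursively in
a shallow hierarchy, at a polylogarithmic factor per level, resembles the
planar distance oracles of~\cite{CGMW19}.

In Section~\ref{sec:trees} we apply Theorem~\ref{t:ds} to segment a tree with
piecewise linear losses in $\Oh(N)$ time. On trees, non-convex functions must
be added even when all input losses are convex. We do not know how to handle
quadratic losses on trees, or how to make the overhead in Theorem~\ref{t:main}
polylogarithmic.

\section{Segmentation via Function Operations}\label{sec:reduction}

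This section derives Theorem~\ref{t:main} from Theorem~\ref{t:ds}. The
reduction is the functional recurrence~\eqref{eq:functional}, with each loss
broken into hinges.

\begin{lemma}\label{l:pass}
Let $E(t)=\min_{0\le s<t}\big(c_s+\cost(s,t)\big)$, where
$c_s\in\R\cup\{\infty\}$ may be chosen after $E(s)$ is known. The values
$E(1),\dots,E(n)$, each with a minimizing $s$ and an optimal level for the
segment from $s+1$ to $t$, can be computed by $O(N)$ function operations.
\end{lemma}

We first use the lemma, and then prove it.

\begin{proof}[Proof of Theorem~\ref{t:main}]
For penalized segmentation, apply Lemma~\ref{l:pass} with $c_s=D(s)$.
By~\eqref{eq:dp} we have $D(t)=\beta+E(t)$.

For $k$-segmentation, let $D_j(t)$ be the optimal cost of cutting the first $t$
observations into $j$ segments, or $\infty$ if this is impossible. Thus
$D_0(0)=0$, $D_0(t)=\infty$ for $t>0$, and $D_j(0)=\infty$ for $j>0$. For
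$j=1,\dots,k$, apply Lemma~\ref{l:pass} with $c_s=D_{j-1}(s)$, which gives
$D_j(t)=E(t)$.

Each application takes $\Oh(N)$ time by Theorem~\ref{t:ds}. An optimal
segmentation is recovered by following the minimizing indices back from $n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pass}]
Consider a loss with quadratics $q_1,\dots,q_p$ and breakpoints
$z_1<\dots<z_{p-1}$. It is the sum of $q_1$ and of $p-1$ further functions, the
$j$th of which is $0$ to the left of $z_j$ and $q_{j+1}-q_j$ to its right. These
functions are continuous because $q_j(z_j)=q_{j+1}(z_j)$. So a loss with $p$
pieces is a sum of $p$ hinges.

For $t=1,\dots,n$, call $\CapOp(c_{t-1})$, add the hinges of $\ell_t$, and call
$\FindMin$. By induction, at this call
$F=\min_{s<t}\big(c_s+\ell_{s+1}+\dots+\ell_t\big)$. Exchanging the minima over
$s$ and over $\mu$ shows that the call returns $E(t)$, together with the
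required index and level.
\end{proof}

\section{Implementing the Function Operations}\label{sec:ops}

We now prove Theorem~\ref{t:ds}, apart from one component that is left to
Section~\ref{sec:hull}. By padding with infinite caps and zero hinges, we may
assume that there are $N\ge16$ \emph{rounds}, and that round $t$ consists of
$\CapOp(c_{t-1})$, $\AddH(g_t)$ and $\FindMin()$.

For $s\le t$, the \emph{candidate} of $s$ at time $t$ is the function
$\varphi_{s,t}=c_s+g_{s+1}+\dots+g_t$. For an interval of indices
$B\subseteq[0\ldots t]$, let $F_{B,t}=\min_{s\in B}\varphi_{s,t}$. After round
$t$ we have $F=F_{[0\ldots t-1],t}$. Indices with $c_s=\infty$ count towards
$|B|$ but are otherwise ignored. If $B$ has only such indices, nothing is
stored for it.

The \emph{owner} of $\mu$ in $B$ is the smallest $s\in B$ that minimizes
$\varphi_{s,t}(\mu)$. It does not depend on $t$, because for $s<s'$ we have
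\begin{equation}\label{eq:diff}
\varphi_{s,t}-\varphi_{s',t}=c_s-c_{s'}+g_{s+1}+\dots+g_{s'}.
\end{equation}
A \emph{run} of $B$ is a maximal closed interval of positive length in which
all but finitely many points have the same owner. Since candidates are
piecewise quadratic, finitely many runs cover $\Theta$, and they meet only at
endpoints. By continuity, $F_{B,t}$ equals the candidate of the owner on the
entire run.

\subsection{A Warmup Algorithm}\label{sec:warmup}

We begin by bounding the size of an explicit representation.

\begin{lemma}\label{l:runs}
An interval of $m\ge2$ indices has at most $m\cdot2^{O(\sqrt{\log m})}$ runs.
\end{lemma}

\begin{proof}
Fix an integer $r\ge2$. Let $R_j$ be the largest number of runs of an interval
of at most $r^j$ indices, over all inputs. Then $R_0=1$. Let $j\ge1$ and
$|B|\le r^j$. By~\eqref{eq:diff}, fewer than $r^j$ hinges affect the owners in
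$B$. Their breakpoints cut $\Theta$ into at most $r^j$ intervals, which we call
\emph{slabs}. Say that two intervals \emph{overlap} if their intersection has
positive length. For a slab $I$, let $e(I)$ be the number of distinct owners of
the runs of $B$ that overlap $I$.

We claim that at most $2e(I)$ runs of $B$ overlap $I$. List their owners from
left to right. Adjacent owners in this list are different. For $s<s'$, the
difference~\eqref{eq:diff} is a single quadratic on $I$. If it is identically
zero, then $s'$ owns no point of $I$. Otherwise it changes sign at most twice.
In both cases the list contains no alternation of $s$ and $s'$ of length four.
A list over $e$ symbols with these two properties is a Davenport--Schinzel
sequence of order two, and its length is at most $2e-1$~\cite{SA95}. This
proves the claim.

Next, split $B$ into at most $r$ intervals $B_1,B_2,\dots$ of at most $r^{j-1}$
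indices each. If $s\in B_i$ owns a point in $B$, then it owns that point in
$B_i$ as well. Hence $e(I)$ is at most the total number of runs of
$B_1,B_2,\dots$ that overlap $I$. For a fixed $i$, the runs of $B_i$ and the
slabs are two partitions of $\Theta$ into intervals, so they form at most
$R_{j-1}+r^j$ overlapping pairs. Therefore
\[
R_j\le 2\sum_I e(I)\le 2r\,(R_{j-1}+r^j)
\]
when $B$ is a worst-case interval. Writing $\rho_j=R_j/r^j$, this says
$\rho_j+2r\le2(\rho_{j-1}+2r)$. It follows that $R_j\le 2^j(1+2r)\,r^j$.

Finally, take $j=\lceil\sqrt{\log_2m}\,\rceil$ and $r=\lceil m^{1/j}\rceil$.
Then $m\le r^j\le2^jm$ and $r\le2^{j+1}$, so the number of runs is at most
$m\cdot2^{O(j)}$.
\end{proof}

A \emph{list} for $F_{B,t}$ is a left-to-right sequence of \emph{pieces} that
partition $\Theta$. Each piece consists of an interval of positive length, the
quadratic that equals $F_{B,t}$ on it, and a \emph{label}, which is the owner of
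all but finitely many of its points. A list is \emph{reduced} if no two
adjacent pieces have both the same label and the same quadratic. One scan
reduces a list.

In a reduced list, each boundary between pieces is the end of a run or a
breakpoint of one of the hinges $g_i$ with $\min B<i\le t$. By
Lemma~\ref{l:runs}, the list has at most
\begin{equation}\label{eq:size}
|B|\cdot2^{O(\sqrt{\log N})}+(t-\min B)
\end{equation}
pieces.

Let $B'$ be an interval of indices that immediately follows $B$. We can
\emph{merge} lists for $F_{B,t}$ and $F_{B',t}$ into a reduced list for
$F_{B\cup B',t}$ in linear time. We scan both lists together. On each interval
of their common refinement we compare two quadratics, cut at the at most two
points where they cross, and keep the lower one. If they are identical, we keep
the piece of $B$. We then reduce the result.

The warmup algorithm stores a reduced list for $F$. A cap is a merge with a
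list of one piece, and the other two operations are single scans.
By~\eqref{eq:size}, the total time is $N^2\cdot2^{O(\sqrt{\log N})}$. This is
essentially the algorithm of~\cite{FR19} with a sharper analysis. To do better,
we must stop visiting every piece in every round.

\subsection{The Data Structure}\label{sec:batches}

Our building block supports additions and minima, but no caps.

\begin{lemma}[Hull Data Structure]\label{l:hull}
There is a data structure that stores a continuous function $f$ on $\Theta$, as
a sequence of $P\le N^{O(1)}$ labeled quadratic pieces, and supports the
following operations.
\begin{itemize}
\item $\Build$: initialize from a given sequence of pieces, in $\Oh(P)$ time.
\item $\Export$: return the current sequence of pieces, in $O(P)$ time.
\item $\AddH(g)$: set $f\leftarrow f+g$, in $\Oh(1)$ time. At most one piece is
cut in two, and all labels are kept.
\item $\FindMin()$: return $\min f$, a minimizer, and the label of a piece that
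contains this minimizer, in $\Oh(1)$ time.
\end{itemize}
\end{lemma}

We partition the past caps into intervals called \emph{batches}. A cap is
applied to the functions of other batches only when those batches are merged
with its own.

\begin{invariant}\label{inv:batches}
After round $t$, the batches partition $[0\ldots t-1]$. Their sizes are the
powers of two in the binary expansion of $t$, in decreasing order from left to
right. Each batch $B$ has a hull data structure that stores a list for
$F_{B,t}$.
\end{invariant}

Consider round $t$, and let $2^j$ be the largest power of two that divides $t$.
Before the round, the last $j$ batches have sizes $2^{j-1},\dots,2,1$.

\para{$\CapOp(c_{t-1})$.}
Start with the list for the constant function $\varphi_{t-1,t-1}=c_{t-1}$.
Export the last $j$ batches, from the smallest to the largest, and merge each
into the current list. The result is a reduced list for $F_{B,t-1}$, where
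$B=[t-2^j\ldots t-1]$. Replace the $j$ batches by $B$, and call $\Build$ on this
list.

\para{$\AddH(g_t)$.}
Add $g_t$ to the structure of every batch. Owners do not change, so the labels
remain valid and Invariant~\ref{inv:batches} holds for $t$.

\para{$\FindMin()$.}
Query the structure of every batch and return the best answer. This is correct
because $F$ is the minimum of the functions $F_{B,t}$ over the batches. The
label is the required cap.

\para{Complexity.}
A batch of size $2^i$ starts with $2^i\cdot2^{O(\sqrt{\log N})}$ pieces,
by~\eqref{eq:size}. It is absorbed into a larger batch $2^i$ rounds later, so it
gains at most $2^i$ further pieces. The intermediate lists in round $t$ are
reduced lists for the last $2^i$ indices, for $i\le j$, and they obey the same
bound. The cap of round $t$ therefore takes $\Oh(2^j)$ time. Each value of $j$
occurs in at most $N/2^j$ rounds, so all caps together take $\Oh(N)$ time. The
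other operations make $O(\log N)$ calls per round, each of cost $\Oh(1)$. This
proves Theorem~\ref{t:ds}, given Lemma~\ref{l:hull}.

\section{The Hull Data Structure}\label{sec:hull}

This section proves Lemma~\ref{l:hull}. We first study how the lower hull of a
few adjacent functions changes when a parabola is added to all of them.

\subsection{Active and Passive Curves}

A \emph{curve} $X$ is a continuous function $f_X$ on a compact interval $I_X$
of positive length. It need not be convex. We write $X\prec Y$ if
$\max I_X\le\min I_Y$. For a quadratic $q$, the curve $X+q$ is $f_X+q$ on
$I_X$, and $X^a$ abbreviates $X+a\mu^2$. The \emph{support function} of $X$ is
\[
h_X(\lambda)=\min_{\mu\in I_X}\big(f_X(\mu)-\lambda\mu\big).
\]
The following two basic facts are proved in the appendix.

\begin{lemma}\label{l:bridge}
If $X\prec Y$, then there is a real number $\sigma(X,Y)$ such that
$h_Y(\lambda)\le h_X(\lambda)$ if and only if $\lambda\ge\sigma(X,Y)$. At
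$\lambda=\sigma(X,Y)$ the two support functions are equal.
\end{lemma}

\begin{lemma}\label{l:leaf}
If $X\prec Y$ are single quadratics, then $\sigma(X,Y)$ can be computed with
$O(1)$ arithmetic operations, comparisons and square roots. The same holds for
$h_X(\lambda)$ and a point that attains it.
\end{lemma}

Geometrically, $\sigma(X,Y)$ is the slope of a line that touches both curves
from below. We call it their \emph{bridge slope}. Bridges resemble the
mega-segments of~\cite{BGMW}. Adding a linear function $\kappa\mu+\kappa'$ to a
curve turns $h(\lambda)$ into $h(\lambda-\kappa)+\kappa'$. So adding it to both
$X$ and $Y$ increases $\sigma(X,Y)$ by $\kappa$.

\begin{definition}[Cover Set]
Let $X\prec Y\prec Z$. We say that $Y$ is \emph{covered} by $X$ and $Z$ at
curvature $a$ if $\sigma(X^a,Y^a)\ge\sigma(Y^a,Z^a)$. The \emph{cover set} of
the triple is the set of all such $a\in\R$.
\end{definition}

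By Lemma~\ref{l:bridge}, $Y$ is not covered at $a$ if and only if some
$\lambda$ satisfies
\begin{equation}\label{eq:witness}
h_{Y^a}(\lambda)\le h_{X^a}(\lambda)
\qquad\text{and}\qquad
h_{Y^a}(\lambda)<h_{Z^a}(\lambda).
\end{equation}

\begin{lemma}\label{l:monotone}
If $Y$ is not covered by $X$ and $Z$ at curvature $a$, then it is not covered by
them at any curvature $a'>a$.
\end{lemma}

\begin{proof}
Let $\lambda$ satisfy~\eqref{eq:witness}, and let $x\in I_Y$ attain
$h_{Y^a}(\lambda)$. Put $\delta=a'-a$ and $\lambda'=\lambda+2\delta x$. Then
\[
a'\mu^2-\lambda'\mu=(a\mu^2-\lambda\mu)+\delta(\mu-x)^2-\delta x^2 .
\]
Hence $h_{W^{a'}}(\lambda')\ge h_{W^a}(\lambda)-\delta x^2$ for every curve $W$.
For $W=Y$ equality holds, as is seen by taking $\mu=x$. So $\lambda'$
satisfies~\eqref{eq:witness} at curvature $a'$.
\end{proof}

A cover set is therefore $\emptyset$, $\R$, $(-\infty,\theta)$ or
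$(-\infty,\theta]$ for some $\theta$. Such sets are totally ordered by
inclusion, and each is described by $O(1)$ numbers.

\begin{definition}[Active and Passive Curves]\label{def:skeleton}
Let $X_1\prec\dots\prec X_r$. A subsequence $Y_1,\dots,Y_p$ is a
\emph{skeleton} at curvature $a$ if
\begin{enumerate}
\item $\min_i h_{X_i^a}(\lambda)=\min_i h_{Y_i^a}(\lambda)$ for every $\lambda$,
and
\item the slopes $\lambda_i=\sigma(Y_i^a,Y_{i+1}^a)$ satisfy
$\lambda_1<\dots<\lambda_{p-1}$.
\end{enumerate}
The curves in the skeleton are \emph{active}, and the others are
\emph{passive}.
\end{definition}

Set $\lambda_0=-\infty$ and $\lambda_p=\infty$. A skeleton reduces the minimum
over all curves to a binary search, since
\begin{equation}\label{eq:skeleton}
\min_j h_{X_j^a}(\lambda)=h_{Y_i^a}(\lambda)
\qquad\text{whenever }\lambda_{i-1}\le\lambda\le\lambda_i .
\end{equation}
Indeed, for such $\lambda$, Lemma~\ref{l:bridge} shows that the sequence
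$h_{Y_1^a}(\lambda),\dots,h_{Y_p^a}(\lambda)$ is non-increasing up to position
$i$ and non-decreasing from there on.

The next lemma computes skeletons for all curvatures at once. Its work is
charged to curves that turn passive, which happens once per curve.

\begin{lemma}\label{l:peel}
Let $X_1\prec\dots\prec X_r$. With $O(r)$ cover set computations and $O(r^2)$
further time, we can compute at most $r$ sets
$\R=S_0\supseteq S_1\supseteq\cdots$, each of the form above, and arrays
$L_0,L_1,\dots$ with the following property. For every $a\in\R$, if $i$ is the
largest index with $a\in S_i$, then $L_i$ is a skeleton at curvature $a$.
\end{lemma}

\begin{proof}
Let $L_0$ contain all curves. While $L_i$ has at least three curves, choose
three consecutive curves of $L_i$ whose cover set $C_i$ is largest. Obtain
$L_{i+1}$ by deleting the middle one, and set $S_{i+1}=S_i\cap C_i$. Each
deletion creates at most two new consecutive triples, which gives the stated
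cost.

Fix $a$, and let $i$ be the largest index with $a\in S_i$. Then $a\in C_j$ for
all $j<i$, so every curve missing from $L_i$ is covered at $a$ by some pair of
curves. Now fix $\lambda$, and consider the rightmost curve $X_j$ that minimizes
$h_{X_j^a}(\lambda)$. It satisfies~\eqref{eq:witness} against any curve on its
left and any curve on its right. So it is not covered at $a$ by any pair, and it
belongs to $L_i$. This proves the first condition of
Definition~\ref{def:skeleton}.

The second condition is vacuous if $L_i$ has at most two curves. Otherwise
$a\in S_i\setminus S_{i+1}$, so $a\notin C_i$. Since $C_i$ contains the cover
set of every consecutive triple of $L_i$, no such triple is covered at $a$. This
is exactly the second condition.
\end{proof}

\subsection{The Tree and its Queries}

Let $b=\lceil2^{\sqrt{\log N\log\log N}}\rceil$. The pieces of $f$ are the
leaves of a B-tree, in left-to-right order. All leaves have the same depth, and
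they have height $0$. An internal node has between $b$ and $2b$ children, except
that the root may have as few as two. Since $P\le N^{O(1)}$, the height of the
tree is always at most some
\[
d=O(\log N/\log b)=O\big(\sqrt{\log N/\log\log N}\big).
\]
Each node $u$ stores the union $I_u$ of the intervals of its leaves, and a
quadratic $q_u$ called its \emph{tag}.

\begin{invariant}\label{inv:tags}
On the interval of each leaf, $f$ equals the sum of the tags of that leaf and
of its ancestors.
\end{invariant}

Let $X_u$ be the restriction of $f$ to $I_u$, minus the tags of the proper
ancestors of $u$. It is continuous, so it is a curve, and it is determined by
the subtree of $u$. On the interval of a child $v$, it coincides with $X_v+q_u$.

\begin{invariant}\label{inv:skeletons}
Each internal node stores the output of Lemma~\ref{l:peel} for the curves $X_v$
of its children $v$.
\end{invariant}

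A \emph{view} is a pair $(u,q)$ of a node and a quadratic. It stands for the
curve $X_u+q$, and its height is that of $u$. A view of a leaf is a single known
quadratic.

For an internal node $u$, let $a$ be the curvature of $q+q_u$. A binary search
over the sets $S_i$ stored at $u$ finds a skeleton at $a$ in $O(\log b)$ time.
The \emph{active children} of $(u,q)$ are the views $(v,q+q_u)$ for $v$ in this
skeleton. They differ from the curves $X_v^a$ by one common linear function.
Hence the bridge slopes $\lambda_1<\lambda_2<\cdots$ of consecutive active
children are increasing. By~\eqref{eq:skeleton}, the support function of $(u,q)$
equals that of its $i$th active child on $[\lambda_{i-1},\lambda_i]$. The slopes
$\lambda_i$ are not stored. They are computed on demand by two mutually
recursive queries, which use Lemma~\ref{l:leaf} at height $0$.

\para{$\Support(X,\lambda)$.}
This query returns $h_X(\lambda)$ for a view $X$, with a point that attains it
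and a leaf that contains this point. Use binary search to find $i$ with
$\lambda_{i-1}\le\lambda\le\lambda_i$. Each probed slope is computed by calling
$\Bridge$ on two consecutive active children of $X$. Then recurse on the $i$th
active child.

\para{$\Bridge(X,Y)$.}
This query returns $\sigma=\sigma(X,Y)$ for views $X\prec Y$ of equal height. By
Lemma~\ref{l:bridge}, we can decide whether a given $\lambda$ is at least
$\sigma$ by comparing $\Support(X,\lambda)$ with $\Support(Y,\lambda)$. Use this
comparison in a binary search over the slopes $\lambda_i$ of $X$, to find $i$
with $\lambda_{i-1}<\sigma\le\lambda_i$. Let $X'$ be the $i$th active child of
$X$. Find an active child $Y'$ of $Y$ in the same way, using the slopes of $Y$.
Return $\Bridge(X',Y')$.

\begin{lemma}\label{l:queries}
If Invariant~\ref{inv:skeletons} holds in the subtrees of the given views, then
$\Support$ and $\Bridge$ are correct and take $\Oh(1)$ time.
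\end{lemma}

\begin{proof}
We use induction on the height $j$, treating $\Support$ before $\Bridge$ at each
height. The correctness of $\Support$ follows from~\eqref{eq:skeleton}.

For $\Bridge$, the choice of $X'$ and $Y'$ gives an $\varepsilon>0$ such that
$h_X=h_{X'}$ and $h_Y=h_{Y'}$ on $[\sigma-\varepsilon,\sigma]$. Hence
$h_{Y'}\le h_{X'}$ at $\sigma$, while $h_{Y'}>h_{X'}$ on
$[\sigma-\varepsilon,\sigma)$. As $X'\prec Y'$, Lemma~\ref{l:bridge} gives
$\sigma(X',Y')=\sigma$.

Let $T^S_j$ and $T^B_j$ be the running times of the two queries at height $j$.
Both are $O(1)$ for $j=0$, and
\[
T^S_j\le T^S_{j-1}+O(\log b)\cdot T^B_{j-1},\qquad
T^B_j\le T^B_{j-1}+O(\log b)\cdot\big(T^B_{j-1}+T^S_j\big).
\]
Their maximum grows by a factor of $O(\log^2b)$ per level. It is thus at most
$(\log b)^{O(d)}=2^{O(\sqrt{\log N\log\log N})}$.
\end{proof}

\begin{lemma}\label{l:cover}
Let $v_1,v_2,v_3$ be siblings in left-to-right order, and suppose that
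Invariant~\ref{inv:skeletons} holds in their subtrees. The cover set $C$ of
$X_{v_1},X_{v_2},X_{v_3}$ can be computed in $\Oh(1)$ time.
\end{lemma}

\begin{proof}
For a given $a$, we can decide whether $a\in C$ by two $\Bridge$ queries on the
views $(v_i,a\mu^2)$ and one comparison. Call this procedure the \emph{test},
and let $Q=\Oh(1)$ bound its running time. We apply parametric
search~\cite{Megiddo83} to it.

Every view that occurs in the test has the form $(u,a\mu^2+q)$, where $q$ is a
sum of tags. A $\Bridge$ query returns, unchanged, a number computed from two
leaf views. A $\Support$ query is called only with such a number as $\lambda$,
and it returns, unchanged, a number computed from $\lambda$ and one leaf view.
So once the outcomes of earlier comparisons are fixed, every number that the
test compares is obtained from $a$, and from numbers independent of $a$, by
$O(1)$ arithmetic operations and square roots. The outcome of a comparison can
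thus change only at $O(1)$ \emph{critical} values of $a$. These are roots of
polynomials of constant degree, and they can be listed in $O(1)$ time.

We simulate the test with $a$ as an indeterminate. We maintain a nonempty open
interval $(x,y)$, initially $(-\infty,\infty)$, such that
\begin{itemize}
\item $x=-\infty$ or $x\in C$,
\item $y=\infty$ or $y\notin C$, and
\item all comparisons so far have the same outcomes for all $a\in(x,y)$.
\end{itemize}
At each comparison, run the ordinary test on every critical value in $(x,y)$.
Raise $x$ to the largest of them that lies in $C$, and lower $y$ to the smallest
that does not, whenever these exist. By Lemma~\ref{l:monotone}, the new interval
is nonempty and contains no critical value. The comparison has a single outcome
on it, which we find by evaluating at any of its points.

At the end, the test gives the same answer on all of $(x,y)$. If this answer is
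positive, then $C=(-\infty,y)$. Otherwise $C=(-\infty,x]$, which is empty when
$x=-\infty$. The total time is $O(Q^2)=\Oh(1)$.
\end{proof}

\subsection{Implementing the Data Structure}

We use one auxiliary operation, $\peel(u)$. It runs Lemma~\ref{l:peel} on the
children of an internal node $u$, computing cover sets by Lemma~\ref{l:cover}.
If Invariant~\ref{inv:skeletons} holds below $u$, then $\peel(u)$ establishes it
at $u$. It takes $b\cdot\Oh(1)+O(b^2)=\Oh(1)$ time.

\para{$\Build$.}
Construct the B-tree over the given pieces. The tag of each leaf is its
quadratic, and all other tags are zero. Call $\peel$ on the $O(P)$ internal
nodes, from the bottom up.

\para{$\Export$.}
Traverse the tree and sum the tags on the way down.

\para{$\FindMin()$.}
Call $\Support$ on the view $(\text{root},0)$ with $\lambda=0$. Report the value,
the point, and the label of the leaf.

\para{$\AddH(g)$.}
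If $g$ has one piece, add it to the tag of the root. Otherwise let $z$ be its
breakpoint, and perform three steps.
\begin{enumerate}
\item If $z$ is interior to the interval of a leaf, split that leaf at $z$. Then
split each ancestor that reaches $2b+1$ children into nodes with $b$ and $b+1$
children. Both halves of a split node inherit its tag, and both halves of a leaf
inherit its label. If the root splits, create a new root with tag zero.
\item Traverse the tree from the root. If $z$ is interior to $I_u$, visit all
children of $u$. Otherwise $g$ is a single quadratic on $I_u$. In that case add
this quadratic to $q_u$ and do not descend.
\item From the bottom up, call $\peel$ on every internal node whose interval
contains $z$, and on every internal node created in the first step.
\end{enumerate}

\begin{lemma}
$\AddH$ preserves Invariants~\ref{inv:tags} and~\ref{inv:skeletons}, and it
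takes $\Oh(1)$ time.
\end{lemma}

\begin{proof}
The first step does not change the sum of the tags above any point. After it,
$z$ is interior to no leaf. The second step therefore adds the correct piece of
$g$ exactly once on each root-to-leaf path. This gives
Invariant~\ref{inv:tags}.

Let $u$ be an internal node on which $\peel$ is not called. It is not new, and
$z\notin I_u$. So the shape of its subtree and the tags of its proper
descendants are unchanged. The curves of its children are then unchanged too,
and Invariant~\ref{inv:skeletons} still holds at $u$. Note that $q_u$ may have
changed, but the data stored at $u$ does not depend on $q_u$. The third step
restores the invariant at all other nodes.

On each level, at most two intervals contain $z$, and at most two nodes are new.
The operation thus takes $O(bd)$ time plus $O(d)$ calls to $\peel$.
\end{proof}

This completes the proof of Lemma~\ref{l:hull}, and with it the proofs of
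Theorems~\ref{t:ds} and~\ref{t:main}.

\para{Integer curvatures.}
Roots of polynomials of degree above two are used only in Lemma~\ref{l:cover}.
Suppose that the curvatures of all hinges are integers of absolute value at most
$U$. For the biweight loss, $U=1$. The curvature of each tag is then an integer
of absolute value at most $NU$. By downward induction on $j$, a node of height
$j$ needs skeletons only at integer curvatures of absolute value at most
$(d-j+1)NU$. On this range, a cover set can be found by binary search with
$O(\log(NU))$ tests. So for $U\le N^{O(1)}$ the same bounds hold with arithmetic,
comparisons and square roots alone.

\section{Segmentation of Trees}\label{sec:trees}

Let each vertex $v$ of an $n$-vertex tree have a loss $\ell_v$, and let each edge
have a real penalty. A \emph{segmentation} of the tree cuts a set of edges and
assigns a level to each remaining component. It pays the penalties of the cut
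edges, plus the loss of each vertex at the level of its component. For piecewise
linear losses, some optimal solution uses only breakpoints and endpoints of
$\Theta$ as levels. The standard dynamic program over these levels takes $O(nN)$
time. Functional dynamic programs for the related total variation penalty on
trees appear in~\cite{KPR16}.

\begin{theorem}\label{t:trees}
An optimal segmentation of a tree with piecewise linear losses, having $N$
pieces in total, can be computed in $\Oh(N)$ time.
\end{theorem}

We need a variant of Lemma~\ref{l:runs}. A breakpoint is \emph{convex} if the
slope increases there.

\begin{lemma}\label{l:runs2}
Lemma~\ref{l:runs} also holds if each $g_i$, instead of being a hinge, is a
piecewise linear loss with at most one convex breakpoint.
\end{lemma}

\begin{proof}
Cut $\Theta$ into slabs at the convex breakpoints only. For $s<s'$, the
difference~\eqref{eq:diff} is concave on each slab. If $s'$ owns two points of a
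slab, then the difference is positive at both, and hence between them. So $s$
owns no point between them, and there is no alternation of length four. The rest
of the proof of Lemma~\ref{l:runs} applies unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:trees}]
Root the tree. Let $\beta_v$ be the penalty of the edge above $v$, and let $N_v$
be the total number of pieces of the losses in the subtree of $v$. Let
$H_v(\mu)$ be the optimal cost of this subtree when $v$ has level $\mu$. Then
\[
H_v=\ell_v+\sum_{w\text{ child of }v}M_w,
\qquad\text{where}\quad
M_w=\min\Big\{H_w,\ \beta_w+\min_\mu H_w(\mu)\Big\}.
\]
The optimum is the minimum of $H_v$ at the root. Decompose the tree into heavy
paths~\cite{ST83}, so that every vertex has $O(\log n)$ ancestors that are tops
of heavy paths. We process the paths from the bottom up.

\emph{One path.} Let $v_1,\dots,v_m$ be a heavy path, from its leaf to its top
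$v=v_m$. Let $\tilde\ell_i$ be $\ell_{v_i}$ plus the functions $M_w$ of the light
children $w$ of $v_i$. Start a new instance of Theorem~\ref{t:ds} with
$\CapOp(0)$. For $i=1,\dots,m$, add the summands of $\tilde\ell_i$ as hinges, and
call $\FindMin$. Then, unless $v_i$ is the root, cap $F$ at the returned minimum
plus $\beta_{v_i}$. By induction, $F=H_{v_i}$ after the additions and
$F=M_{v_i}$ after the cap. Finally, export and merge the $O(\log N)$ batches into
a reduced list for $F$. Let $P_v$ be the size of this list.

\emph{The size of the lists.} Suppose that no loss in the subtree of $w$ has a
breakpoint at $z$. Then $M_w$ is concave near $z$, because sums and minima of
concave functions are concave. Hence $\tilde\ell_1,\dots,\tilde\ell_m$ have at
most $N_v$ convex breakpoints in total. Subtracting from $\tilde\ell_i$ one
convex linear hinge for each of its convex breakpoints leaves a concave
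function. For the analysis, we may therefore regroup the operations on the path
into $O(N_v)$ rounds that satisfy the hypothesis of Lemma~\ref{l:runs2}. This
does not change the finite candidates, so it does not change the runs. Each
boundary in the reduced list is the end of a run or a breakpoint of an added
function. Therefore
\[
P_v\le N_v\cdot2^{O(\sqrt{\log N})}+\sum_wP_w,
\]
where $w$ ranges over the light children of the vertices on the path.

Unrolling this inequality gives $P_v\le N_v\cdot2^{O(\sqrt{\log N})}$, since each
loss is counted for $O(\log n)$ tops. For the same reason, the sum of $P_v$ over
all tops is at most $N\cdot2^{O(\sqrt{\log N})}$. All paths together perform
$O(N+\sum_vP_v)$ function operations, so the total time is $\Oh(N)$.

\emph{Recovering the segmentation.} We keep the final list of each path and all
answers of $\FindMin$, and we proceed from the top down. On the path of the
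root, we follow the answers of $\FindMin$ backwards, as for sequences. For any
other top $v$, let $\mu$ be the level of its parent. The label at $\mu$ in the
list for $M_v$ is a cap. This cap identifies the highest cut edge among the edge
above $v$ and the edges of the path, or shows that none is cut. The path vertices
above the cut receive level $\mu$. Below the cut, we again follow the answers of
$\FindMin$.
\end{proof}

\appendix
\section{Missing proofs}

\begin{proof}[Proof of Lemma~\ref{l:bridge}]
Write $I_X=[x^-,x^+]$ and $I_Y=[y^-,y^+]$, so that $x^-<x^+\le y^-<y^+$. Let
$\Delta=h_X-h_Y$. Support functions are Lipschitz, so $\Delta$ is continuous. For
$\lambda<\lambda'$ we have
\[
h_X(\lambda')\ge h_X(\lambda)-(\lambda'-\lambda)x^+
\qquad\text{and}\qquad
h_Y(\lambda')\le h_Y(\lambda)-(\lambda'-\lambda)y^- .
\]
Hence $\Delta(\lambda')-\Delta(\lambda)\ge(\lambda'-\lambda)(y^--x^+)\ge0$, and
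$\Delta$ is non-decreasing.

For $\lambda>0$ we have
$\Delta(\lambda)\ge\min f_X-f_Y(y^+)+\lambda(y^+-x^+)$, which tends to $\infty$
with $\lambda$. For $\lambda<0$ we have
$\Delta(\lambda)\le f_X(x^-)-\min f_Y+\lambda(y^--x^-)$, which tends to $-\infty$
with $\lambda$. So $\Delta$ has a smallest zero, and this zero is
$\sigma(X,Y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:leaf}]
Let $f_X=\alpha_2\mu^2+\alpha_1\mu+\alpha_0$. If $\alpha_2\le0$, then
$f_X(\mu)-\lambda\mu$ is minimized at an endpoint of $I_X$, and $h_X$ is the
minimum of two linear functions of $\lambda$. If $\alpha_2>0$, then it is
minimized at the point of $I_X$ nearest to $(\lambda-\alpha_1)/(2\alpha_2)$. In
both cases $h_X$ consists of at most three explicit quadratics in $\lambda$.

The non-decreasing function $\Delta=h_X-h_Y$ thus consists of at most five
quadratics. Take the first piece at whose right end $\Delta$ is nonnegative, or
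the last piece if there is none. On this piece $\Delta$ is a non-constant
monotone polynomial, and its unique zero there is $\sigma(X,Y)$. We find it by
solving one equation of degree at most two.
\end{proof}

\end{document}
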